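\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref,cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dbar}{\bar\partial}

\title{Heat Flow from Non-Negative Polynomials to Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a positivity preserving semi-group moves non-negative polynomials into the sums of squares.
In \Cref{thm:plane} we prove that every non-negative polynomial in two variables becomes a sum of squares in finite time under the heat semi-group, and under every other non-degenerate positivity preserving semi-group with constant coefficients.
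This solves an open problem of Curto, di Dio, Korda, and Magron.
In \Cref{thm:sphere} we treat the heat semi-group of the sphere in any fixed number $n\geq 3$ of variables.
The time it needs to turn all non-negative forms of degree $2d$ into sums of squares is $d^{-4/3}$, up to a factor $O((\log d)^{2/3})$.
\end{abstract}

\maketitle

\section{Introduction}

Sums of squares are the part of the cone
\[\pos(\R^n) := \{p\in\R[x_1,\dots,x_n] \mid p\geq 0\ \text{on}\ \R^n\}\]
which semidefinite programming can recognize.
By Hilbert's theorem \cite{Hil88} they exhaust the non-negative polynomials of degree at most $2d$ only if $n=1$, $d=1$, or $(n,d)=(2,2)$.

A linear map $A$ on $\R[x_1,\dots,x_n]$ generates a \emph{positivity preserving semi-group} if $e^{tA}\pos(\R^n)\subseteq\pos(\R^n)$ for all $t\geq0$.
These generators were determined by di Dio \cite{dD24} for constant coefficients, and by di Dio and Schm\"udgen \cite{dDS24} for all $A$ which do not raise degrees.
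One motivation in \cite{dDS24} is that such a semi-group may improve positivity.
If the invertible map $e^{tA}$ sends a set of non-negative polynomials into the sums of squares, then an optimization problem over this set becomes one over a set of sums of squares.
This leads to two problems:
\begin{enumerate}[I)]
\item Does every non-negative polynomial become a sum of squares under $e^{tA}$?
\item How much time is needed for all non-negative polynomials of degree $2d$?
\end{enumerate}

For the Laplacian $A=\Delta$, problem (I) was studied by Curto, di Dio, Korda, and Magron \cite{CdDKM}.
They treated the classical examples and quartics in three variables, and they gave counterexamples to the general statement.
The case of two variables is the open problem of their paper.
\Cref{thm:plane} solves it:
\[p\in\pos(\R^2)\quad\Longrightarrow\quad e^{t\Delta}p\ \text{is a sum of squares for all large}\ t.\]
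Hence the answer to (I) for $\Delta$ is yes exactly when $n\leq2$.

Problem (II) has no finite answer for $\Delta$ outside Hilbert's cases, see \Cref{rem:scaling}.
After homogenization the natural generator is the spherical Laplacian
\[\Delta_S := \sum_{i<j}(x_i\partial_j-x_j\partial_i)^2 .\]
Let $\pos_{2d}$ and $\Sigma_{2d}$ be the cones of non-negative forms and of sums of squares of degree $2d$ in $n$ variables.

\begin{dfn}
We set $\tau(n,d) := \min\{t\geq0 \mid e^{t\Delta_S}\pos_{2d}\subseteq\Sigma_{2d}\}$.
\end{dfn}

\Cref{thm:sphere} states that for every $n\geq3$ there are $c,C>0$ with
\[c\, d^{-4/3}\ \leq\ \tau(n,d)\ \leq\ C\, d^{-4/3}(\log d)^{2/3}\qquad\text{for all}\ d\geq3 .\]

We know of no earlier estimate for $\tau(n,d)$.
The closest results use maps which are designed for one degree.
Explicit invertible maps of this kind are given in \cite{dD25}.
Reznick \cite{Rez95} and Fang and Fawzi \cite{FF21} use integral operators whose kernels are squares of degree $2d$.
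These kernels have widths of order $d^{-1/2}$ and $d^{-1}$, which correspond to the times $d^{-1}$ and $d^{-2}$.
Neither is the correct order for the heat flow.
The exponent $4/3$ comes from two effects.
First, in time $t$ the flow lowers the degree by about $k=td^2$, up to a very small relative error.
Second, $k$ spare degrees suffice to write a form smoothed at scale $\sqrt t$ as a sum of squares once $k\sqrt t$ is large.
Both steps have to hold for forms which are exponentially small on large sets.
We achieve this with $L^2$-estimates for plurisubharmonic weights adapted to the form.

\Cref{sec:prelim} lists the known results we use.
\Cref{sec:plane} solves problem (I) in the plane and is independent of the later sections.
\Cref{sec:weights} develops the calculus of weights.
The upper bound for $\tau(n,d)$ is proved in \Cref{sec:upper} and the lower bound in \Cref{sec:lower}.
\Cref{sec:summary} contains a summary and two open problems.

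\section{Preliminaries}\label{sec:prelim}

\subsection{Square Positive Functionals and Positivity Preservers}

Let $H$ be a finite dimensional space of real polynomials.
The sums of squares of elements of $H$ form a closed convex cone.
A linear functional $L$ is \emph{square positive} if $L(h^2)\geq0$ for all $h\in H$.
Then $L(hh')^2\leq L(h^2)L(h'^2)$.
By duality, $p$ is a sum of squares if and only if $L(p)\geq0$ for all square positive $L$.

\begin{prop}[{\cite[Thm.\ 3.1]{Bor11}}]\label{prop:borcea}
If $T=\sum_\alpha \frac{s_\alpha}{\alpha!}\partial^\alpha$ with $s_\alpha\in\R$ preserves $\pos(\R^n)$, then $(Tf)(x)=\int f(x+y)\diff\nu(y)$ for a measure $\nu$ with moments $s_\alpha$.
\end{prop}

\subsection{Linear Systems}

\begin{prop}[{\cite[Thm.\ III.1]{Har97}}]\label{prop:harbourne}
Let $X$ be a smooth complex projective rational surface with $-K_X$ effective.
If $M$ is nef and $-K_X\cdot M\geq2$, then $|M|$ is base point free and $H^1(X,M)=0$.
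\end{prop}

\begin{prop}[{\cite[Thm.\ 4.e.1]{Gre84}}]\label{prop:green}
Let $\mathcal L$ and $\mathcal M$ be line bundles on a smooth irreducible projective curve and let $E\subseteq H^0(\mathcal L)$ be base point free.
If $h^1(\mathcal M\otimes\mathcal L^{-1})\leq\dim E-2$, then $E\otimes H^0(\mathcal M)\to H^0(\mathcal L\otimes\mathcal M)$ is surjective.
\end{prop}

\subsection{The Heat Semi-Group of the Sphere}

Let $n\geq3$ and let $S$ be the unit sphere of $\R^n$.
Let $G=\mathrm{SO}(n)$ carry the bi-invariant metric in which the matrices $e_ie_j^T-e_je_i^T$, $i<j$, are orthonormal.
Integrals over $S$ and $G$ refer to the invariant probability measures.
For $z,w\in\C^n$ we write $z\cdot w=\sum z_iw_i$, and $|z|$ is the Hermitian norm.

Let $\cF_m$ be the space of real forms of degree $m$.
We identify forms with their restrictions to $S$, so that $\cF_{2d-2k}\subseteq\cF_{2d}$ by multiplication with $(x\cdot x)^k$.
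The space $\cF_{2d}$ is the sum of the eigenspaces of $\Delta_S$ with eigenvalues $-2j(2j+n-2)$, $j=0,\dots,d$.
Put $T_t:=e^{t\Delta_S}$.
With the heat kernels $\mu_t$ of $G$ and $h_t$ of $S$ we have
\[(T_tf)(z)=\int_G f(gz)\,\mu_t(g)\diff g,\qquad (T_tf)(x)=\int_S h_t(x,y)f(y)\diff y\]
for $z\in\C^n$ and $x\in S$.
We use the first formula for all continuous $f$ on $\C^n\setminus\{0\}$.
It shows that $T_t$ preserves $\pos_{2d}$ and $\Sigma_{2d}$.
Moreover, $T_tp\to\int_Sp$ as $t\to\infty$, and $1$ is an interior point of $\Sigma_{2d}$.
Hence $\tau(n,d)$ is finite, and $T_t\pos_{2d}\subseteq\Sigma_{2d}$ holds exactly for $t\geq\tau(n,d)$.

\begin{prop}\label{prop:heat}
Let $u_t$ be $h_t(\,\cdot\,,y)$ on $S$ or $\mu_t$ on $G$.
Let $l$ be the dimension of the manifold and $\rho$ the distance to $y$ or to the identity, respectively.
There are $c,C>0$ such that for $0<t\leq1$ the following hold:
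\begin{enumerate}[(i)]
\item $c\,t^{-l/2}e^{-\rho^2/(4t)}\leq u_t\leq C\,t^{-l/2}e^{-\rho^2/(5t)}$.
\item The holomorphic extension in time satisfies $|u_\zeta|\leq Cu_{2t}$ for $|\zeta-t|\leq t/4$.
\item The Hessian of $\log u_t$ is at least $-1/(2t)$, and $|\nabla\log u_t|\leq C/t$.
\end{enumerate}
\end{prop}
\begin{proof}
Both manifolds are compact, with non-negative sectional curvature and parallel Ricci tensor.
So (i) is contained in \cite{CY81,LY86}.
By \cite[Thm.\ 4.1]{CS08}, applied to $e^{-\zeta}u_\zeta$, we have $|u_\zeta|\leq Ct^{-l/2}(1+a)^{l/2}e^{-a}$ with $a=\mathrm{Re}(\rho^2/(4\zeta))\geq\rho^2/(5t)$.
With the lower bound in (i) this gives (ii).
The Hessian bound is Hamilton's inequality \cite{Ham93}.
It implies the gradient bound, since the oscillation of $\log u_t$ is at most $C/t$ by (i).
\end{proof}

\subsection{$L^2$-Estimates}

Complex forms of degree $m$ are the holomorphic sections of $\cO(m)$ on $\PP:=\PP^{n-1}(\C)$.
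We use the Fubini--Study metric and its probability measure.
A \emph{metric of degree $m$} is a continuous function $W:\C^n\setminus\{0\}\to(0,\infty)$ such that $\log W$ is plurisubharmonic and $W(\zeta z)=|\zeta|^{2m}W(z)$.
For a section $f$ of $\cO(m)$ the quotient $|f|^2/W$ is a function on $\PP$.
The following two results hold with a constant $C_0$ which depends only on $n$.

\begin{prop}[\cite{Hor65,Dem82}]\label{prop:hormander}
Let $W$ be a metric of degree $m$ and let $\alpha$ be a square integrable $\dbar$-closed $(0,1)$-form with values in $\cO(m)$.
Then there is a $u$ with $\dbar u=\alpha$ and $\int_\PP|u|^2/W\leq C_0\int_\PP|\alpha|^2/W$.
\end{prop}

\begin{prop}[\cite{OT87}, {\cite[Thm.\ 4.1]{Dem00}}]\label{prop:OT}
For $i=1,2$ let $W_i$ be a metric of degree $m_i$ such that $\log W_i-2C_0\log|z|$ is plurisubharmonic.
For every form $q$ of degree $m_1+m_2$ there is a form $Q(z,w)$ of bidegree $(m_1,m_2)$ with $Q(z,z)=q(z)$ and
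\[\int_{\PP\times\PP}\frac{|Q(z,w)|^2}{W_1(z)W_2(w)}\ \leq\ C_0\int_\PP\frac{|q|^2}{W_1W_2}.\]
\end{prop}

In \Cref{prop:hormander} the strict positivity is supplied by $-K_\PP=\cO(n)$.
\Cref{prop:OT} is the extension theorem for the diagonal of $\PP\times\PP$, which is the transversal zero set of a section of $\cO(1)\boxtimes T_\PP(-1)$.
In both results $W$ can be assumed smooth, by averaging it over a small neighborhood of the identity in $\mathrm U(n)$.

\section{Polynomials in Two Variables}\label{sec:plane}

In this section
\begin{equation}\label{eq:A}
A=\sum_{\alpha\in\mathbb N_0^2\setminus\{0\}}\frac{a_\alpha}{\alpha!}\,\partial^\alpha,\qquad a_\alpha\in\R,\qquad (a_{e_i+e_j})_{i,j=1}^2\succ0,
\end{equation}
generates a positivity preserving semi-group on $\R[x_1,x_2]$.
The main example is $A=\Delta$.
Let $\nu_t$ be a measure which represents $e^{tA}$ as in \Cref{prop:borcea}.

\begin{lem}\label{lem:clt}
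For every $d$ there are $t_0,C>0$ such that the following hold for $t\geq t_0$:
\begin{enumerate}[(i)]
\item $\int(\partial_iF)^2\diff\nu_t\leq\frac Ct\int F^2\diff\nu_t$ for all $F$ of degree at most $d$ and $i=1,2$.
\item $\int f\diff\nu_t>0$ for all non-zero $f\in\pos(\R^2)$ of degree at most $2d$.
\end{enumerate}
\end{lem}
\begin{proof}
The cumulants of $\nu_t$ are $ta_\alpha$.
Center $\nu_t$ and rescale it by $t^{-1/2}$.
The cumulants of order at least $2$ become $t^{1-|\alpha|/2}a_\alpha$.
So the moments converge to those of a non-degenerate Gaussian measure.
For this measure the form $\int F^2$ is positive definite, and $\int f$ has a positive minimum on a compact base of the cone in (ii).
Both properties hold uniformly for large $t$.
Undoing the rescaling gives (i) and (ii).
\end{proof}

Fix $p\in\pos(\R^2)$ of degree $2d\geq4$ which is not a polynomial in a single linear form.
Let $V$ be the span of $p$ and all its derivatives, and put $q:=e^{t_0A}p\in V$.
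By \Cref{lem:clt} (ii) and compactness there is a $c>0$ with
\begin{equation}\label{eq:dominate}
q(x)=\int p(x+y)\diff\nu_{t_0}(y)\ \geq\ c\sum_\alpha|\partial^\alpha p(x)|\qquad\text{for all}\ x\in\R^2 .
\end{equation}
We now construct a surface on which $q$ is strictly positive.
It is an equivariant compactification of the translation group in the sense of \cite{HT99}.

\begin{lem}\label{lem:surface}
There are a surface $X$, obtained from $\PP^2$ by successively blowing up real points outside $\C^2$, and an effective divisor $M$ supported on $D:=X\setminus\C^2$ such that the following hold:
\begin{enumerate}[(i)]
\item The translations of $\C^2$ extend to $X$ and preserve each component of $D$.
\item $q$ is a section of $2M$ without zeros on $X(\R)$.
\item $M$ is nef and $M^2>0$.
Moreover $M=d\Lambda-\sum_im_iE_i$ with integers $m_i\geq1$, where $\Lambda$ and $E_i$ are the total transforms of the line at infinity and of the exceptional curves.
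\item $-K_X$ is effective and $\kappa:=-K_X\cdot M=3d-\sum_im_i\geq d+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $V$ as a linear system of plane curves of degree $2d$.
Since $1,p\in V$, it has finitely many base points, all at infinity.
The connected group $\C^2$ preserves the system, so it fixes each base point.
Blow up a real base point, if there is one.
The action lifts, and the same argument applies to the moving part of the transformed system.
Each step lowers the self-intersection of the moving part, which remains non-negative.
So we reach a surface $X$ without real base points.
This gives (i).
Every component $D_j$ of $D$ is isomorphic to $\PP^1$ over $\R$.

(ii): The moving part has the class $N=\sum_jn_jD_j$, where $n_j\geq0$ is the largest pole order along $D_j$ of an element of $V$.
At each point of $X(\R)$ some $v\in V$ is non-zero as a section of $N$.
By (\ref{eq:dominate}), $|q/v|$ is bounded away from zero on $\R^2$, which is dense in $X(\R)$.
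So the section $q$ has no real zero.
Since $q>0$ on both sides of $D_j(\R)$ near a general point, $n_j$ is even.
Put $M:=N/2$.

(iii): $N$ is nef, since $V$ has only finitely many base points.
The space $V$ contains $1$, $p$, and a polynomial of degree one.
The last two are algebraically independent by the choice of $p$.
So $N$ is big and $M^2>0$.
The numbers $2m_i$ are the multiplicities of the base points.
The $m_i$ are integers because $\Lambda$ and the $E_i$ form a basis of $\mathrm{Pic}\,X$.

(iv): Write $\Lambda=\sum_j\lambda_jD_j$ with $\lambda_j\geq1$.
A general linear form $\ell$ has pole order $\lambda_j$ along $D_j$, so $\mathrm d\ell$ has pole order $\lambda_j+1$.
Now $\mathrm d\ell$ is the contraction of $\mathrm dx_1\wedge\mathrm dx_2$ with a constant vector field, and this field is regular on $X$ by (i).
Hence $\mathrm dx_1\wedge\mathrm dx_2$ has pole order at least $\lambda_j+1$ along $D_j$, that is, $-K_X\geq\Lambda+D$.
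Finally, $\Lambda\cdot M=d$, and $D\cdot M\geq1$ because $M^2>0$.
\end{proof}

Let $R_j$ be the space of real sections of $jM$ and put $H:=R_1$.
The $R_j$ are translation invariant spaces of polynomials, so they are closed under differentiation.
We have $H\subseteq\R[x_1,x_2]_{\leq d}$.
By \Cref{prop:harbourne}, $H$ is base point free and $H^1(X,jM)=0$ for $j\geq1$.
The latter also holds for $j=0$, as $X$ is rational.
With $2g-2:=M^2-\kappa$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\dim H=g+\kappa=\binom{d+2}2-\sum_i\binom{m_i+1}2 .
\end{equation}

\begin{lem}\label{lem:mult}
Let $E\subseteq H$ be a subspace without base points in $X(\C)$ which contains $\partial_1H+\partial_2H$.
Then the products of $E$ and $R_j$ span $R_{j+1}$ for all $j\geq1$.
\end{lem}
\begin{proof}
We first show that $E$ has codimension at most $\kappa-3$ in $H$.
For a linear form $\ell\neq0$, translation invariance gives $H\cap\R[\ell]=\R[\ell]_{\leq r}$ for some $r\leq d$.
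Choose $\ell$ such that $r$ is minimal, and let $\partial\neq0$ be a constant vector field with $\partial\ell=0$.
Then $\partial H$ has codimension $r+1$ in $H$.
All sections in $\partial H$ vanish on the strict transform of the line at infinity, so $E\neq\partial H$.
Hence $E$ has codimension at most $r$.
There are three cases.
\begin{enumerate}[(a)]
\item If $r\leq d-2$, then $r\leq\kappa-3$ by \Cref{lem:surface} (iv).
\item If $r=d-1$, then $H$ contains $\R[x_1,x_2]_{\leq d-1}$, and the inclusion is strict as $H$ is base point free.
By (\ref{eq:RR}) we get $\sum m_i\leq d$.
So $\kappa\geq2d\geq r+3$.
\item If $r=d$, then $H=\R[x_1,x_2]_{\leq d}$.
So $\kappa=3d\geq r+3$ by (\ref{eq:RR}).
\end{enumerate}
Thus $\dim E\geq g+3$.

We may now work over $\C$.
By Bertini's theorem and $M^2>0$, a general $f\in E$ defines a smooth irreducible curve $Y$ of genus $g$.
The system $E|_Y$ is base point free of dimension at least $g+2$, and $h^1(Y,(j-1)M)\leq g$.
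The restriction $R_j\to H^0(Y,jM)$ is onto since $H^1(X,(j-1)M)=0$.
By \Cref{prop:green} the span of $E\cdot R_j$ maps onto $H^0(Y,(j+1)M)$.
It also contains the kernel $fR_j$ of the restriction.
So it equals $R_{j+1}$.
\end{proof}

The analysis of extreme rays through their kernels in the next proof follows \cite{Ble12,BSV16}.

\begin{prop}\label{prop:invariant}
Let $L\neq0$ be a linear functional on $R_2$ with $L(h^2)\geq0$ and $L((\partial_ih)^2)=0$ for all $h\in H$ and $i=1,2$.
Then $L(q)>0$.
\end{prop}
\begin{proof}
By \Cref{lem:mult} with $E=H$, the ring $\bigoplus_jR_j$ is generated by $H$.
This has two consequences.
First, the functionals in question together with $0$ form a closed cone without lines.
So we can assume that $L$ spans an extreme ray.
Second, the morphism $\varphi$ defined by $|M|$ has the same fibers as the one defined by $|jM|$ for large $j$.
These fibers are connected \cite[Thm.\ 2.1.27]{Laz04}.

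Put $E:=\{h\in H\mid L(h^2)=0\}$.
Then $L$ vanishes on $E\cdot H$.
If another functional $L'$ vanishes on $E\cdot H$, then $L\pm\varepsilon L'$ lie in the cone for small $\varepsilon$.
So $L'$ is a multiple of $L$.

Since $L\neq0$, \Cref{lem:mult} shows that $E$ has a base point $\xi\in X(\C)$.
Trivialize $M$ at $\xi$.
The real and imaginary parts of the evaluation at $\xi$ vanish on $E\cdot H$.
Hence there is a $b\in\C\setminus\{0\}$ with
\begin{equation}\label{eq:eval}
f(\xi)=b\,L(f)\qquad\text{for all}\ f\in R_2 .
\end{equation}
Taking $f=hh'$ with $h'(\xi)\neq0$ we see that $\varphi(\xi)$ is a real point.
So the fiber of $\varphi$ through $\xi$ contains $\bar\xi$.
This fiber consists of base points of $E$, and it lies in $D$ because $1\in E$.
Being connected, it is a single real point or contains some $D_j$.
In both cases $E$ has a real base point.

Hence we can take $\xi$ and the trivialization to be real.
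Then $b>0$, by (\ref{eq:eval}) for $f=h'^2$.
Also $q(\xi)>0$, by \Cref{lem:surface} (ii) and since $q>0$ on $\R^2$.
Therefore $L(q)>0$.
\end{proof}

\begin{thm}\label{thm:plane}
Let $A$ be a generator of a positivity preserving semi-group as in (\ref{eq:A}), for example $A=\Delta$.
For every $p\in\pos(\R^2)$ there is a $t_p\geq0$ such that $e^{tA}p$ is a sum of squares of polynomials for all $t\geq t_p$.
\end{thm}
\begin{proof}
If $\deg p\leq2$ or $p$ is a polynomial in one linear form, then so is $e^{tA}p$, and $t_p=0$ works.
Otherwise we use the notation above.
Assume that $e^{t_jA}q$ is not a sum of squares for a sequence $t_j\to\infty$.
Then there are square positive functionals $L_j\neq0$ on $R_2$ with $L_j(e^{t_jA}q)\leq0$.
The map $e^{t_jA}$ is invertible on $R_2$, so we can normalize $L_j':=L_j\circ e^{t_jA}$ to have norm one.

Write $L_j(h^2)=\sum_l\ell_l(h)^2$ with linear functionals $\ell_l$ on $H$.
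For $h\in H$ put $F_l(y):=\ell_l(h(\,\cdot\,+y))$.
By \Cref{lem:clt} (i),
\[0\leq L_j'((\partial_ih)^2)=\sum_l\int(\partial_iF_l)^2\diff\nu_{t_j}\leq\frac C{t_j}\sum_l\int F_l^2\diff\nu_{t_j}=\frac C{t_j}L_j'(h^2).\]
A limit point $L$ of $(L_j')$ therefore satisfies the assumptions of \Cref{prop:invariant}.
But $L(q)\leq0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:scaling}
The operator $e^{t\Delta}$ does not change the leading form of a polynomial.
So the ternary Motzkin form never becomes a sum of squares, and \Cref{thm:plane} fails for $n\geq3$, compare \cite{CdDKM}.

The time must also depend on $p$.
If one time $t$ worked for all of $\pos(\R^n)_{\leq2d}$, then by the substitution $x\mapsto\lambda x$ so would $\lambda^2t$ for all $\lambda>0$.
Letting $\lambda\to0$ puts $(n,d)$ into one of Hilbert's cases.
In particular the time for quartics in three variables is not uniform, contrary to a remark in the introduction of \cite{dDS24}.
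\end{rem}

\section{Weights and Square Positive Functionals}\label{sec:weights}

From now on $n\geq3$ is fixed, $d$ is large, and $c,C$ denote positive constants which depend only on $n$.
We write
\[a\lesssim b\qquad\text{if}\qquad a\leq d^C\,b .\]
In this section and the next we assume $d^{-4/3}\leq t\leq d^{-5/4}$, and $k$ is an integer with $\sqrt d\leq k\leq d/2$.

\begin{dfn}
A \emph{weight of degree $m$}, where $\sqrt d\leq m\leq2d$, is a locally Lipschitz metric $W$ of degree $m$ with $W(\bar z)=W(z)$ and $|\nabla\log W(z)|\leq md^4/|z|$.
\end{dfn}

Weights of a given degree are preserved by positive scalars, sums, geometric means, composition with $g\in G$, and $T_t$.
Products of weights are weights, as long as the degree is at most $2d$.
The \emph{Lie norm} on $\C^n$ is given by
\[\|z\|^2:=|z|^2+\sqrt{|z|^4-|z\cdot z|^2}.\]
It is a $G$-invariant complex norm with $|z|\leq\|z\|\leq\sqrt2|z|$, and it equals $1$ on $S$.
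So $\|z\|^{2k}$ is a weight of degree $k$.
Our other examples are weighted extremal functions in the sense of Siciak \cite{Sic81}.

\begin{lem}\label{lem:extremal}
Let $d/2\leq m\leq d$ and $0\neq p\in\pos_{2m}$.
Then
\[W_p(z):=\max\{|q(z)| \mid q\ \text{a complex form of degree}\ 2m,\ |q|\leq T_tp\ \text{on}\ S\}\]
is a weight of degree $m$, and $W_p=T_tp$ on $S$.
\end{lem}
\begin{proof}
Since $T_tp>0$ on $S$, only the gradient bound needs a proof.
Let $q$ be admissible and $x\in S$.
By \Cref{prop:heat} (iii), $|\nabla\log T_tp|\leq C/t$ on $S$.
As $td\leq1$, homogeneity gives $|q|\leq C\,T_tp(x)$ on the real cube of side $t$ centered at $x$.
By Markov's inequality $|\partial^\alpha q(x)|\leq C(Cd^2/t)^{|\alpha|}\,T_tp(x)$.
Taylor's formula now yields
\[|q(x+w)|\leq(1+C|w|d^2/t)\,T_tp(x)\qquad\text{for}\ w\in\C^n,\ |w|\leq t/d^2 .\]
Apply this with $w=Yx$ for a complex matrix $Y$ of small operator norm $\eta$.
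We get $W_p(z+Yz)\leq(1+C\eta d^2/t)W_p(z)$ for all $z$.
So $|\nabla\log W_p(z)|\leq Cd^2/(t|z|)\leq md^4/|z|$.
\end{proof}

\begin{lem}\label{lem:basic}
Let $W$ be a weight of degree $m$.
\begin{enumerate}[(i)]
\item $W(z')\leq d^{Cm}W(z)$ whenever $|z|=|z'|=1$.
\item $\sup_\PP|q|/W\lesssim\int_\PP|q|/W$ for all complex forms $q$ of degree $2m$.
\end{enumerate}
\end{lem}
\begin{proof}
On a ball of radius $d^{-6}$ around a unit vector, $W$ varies by a bounded factor.
So (ii) follows from the sub-mean value inequality.
The function $\log W(z+\zeta(z'-z))-2m\log|\zeta|$ is subharmonic and bounded above for $|\zeta|\geq d^{-6}/2$.
The maximum principle, evaluated at $\zeta=1$, gives (i).
\end{proof}

\begin{dfn}
Let $W$ be a weight of degree $m$ and let $(f_i)$ be an orthonormal basis of $\cF_m$ for $\int_\PP|f|^2/W$.
We set $B_W:=\sum_if_i^2\in\Sigma_{2m}$.
\end{dfn}

Since $W(\bar z)=W(z)$, the $f_i$ are also an orthonormal basis of the complex forms.
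We have $B_{W\circ g}=B_W\circ g$ for $g\in G$.
By \Cref{lem:basic} (ii),
\begin{equation}\label{eq:bergman}
|f_i|^2\lesssim W\qquad\text{and}\qquad|B_W|\lesssim W\qquad\text{on}\ \C^n\setminus\{0\}.
\end{equation}
Bergman kernels were used for Hermitian sums of squares in \cite{CD99}.
The extension from the diagonal in the next lemma is the device of \cite{DEL00}.

\begin{lem}\label{lem:factor}
Let $W_1,W_2$ be weights of degrees $m_1,m_2$ with orthonormal bases $(f_i)$ and $(f_j')$.
Every $q\in\cF_{m_1+m_2}$ with $|q|^2\leq W_1W_2$ can be written as $q=\sum_{i,j}c_{ij}f_if_j'$ with $c_{ij}\in\R$ and $\sum|c_{ij}|\lesssim1$.
\end{lem}
\begin{proof}
We can scale $W_1$ and $W_2$ to have maximum $1$ on $|z|=1$.
The metrics $W_i^{1-C_0/m_i}|z|^{2C_0}$ satisfy the assumption of \Cref{prop:OT}.
By \Cref{lem:basic} (i) they differ from $W_i$ by factors between $1$ and $d^C$.
So $q$ has an extension $\sum c_{ij}f_i(z)f_j'(w)$ with $\sum|c_{ij}|^2\lesssim1$.
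There are $\lesssim1$ coefficients, and we can replace them by their real parts.
\end{proof}

For a functional $L$ on $\cF_{2d}$ and a weight $U$ of degree $d$ put
\[\|L\|_U:=\max\{L(q)\mid q\in\cF_{2d},\ |q|\leq U\ \text{on}\ \C^n\setminus\{0\}\}.\]
If $L$ is square positive, this quantity behaves almost like the integral of $U$ against a measure.
Part (iii) below is a quantitative relative of the summation formula for multiplier ideals \cite{Mus02}.

\begin{prop}\label{prop:calculus}
Let $L$ be square positive on $\cF_{2d}$ and let $U,U_1,U_2$ be weights of degree $d$.
Then the following hold:
\begin{enumerate}[(i)]
\item $\|L\|_U\lesssim L(B_U)$ and $\|L\|^2_{\sqrt{U_1U_2}}\lesssim\|L\|_{U_1}\|L\|_{U_2}$.
\item If $U=\|z\|^{2k}W$ with a weight $W$ of degree $d-k$, then $\|L\|_U\lesssim L(B_W)$.
\item $\|L\|_{U_1+U_2}\lesssim\|L\|_{U_1}+\|L\|_{U_2}$.
\item $\|L\|_{T_tU}\leq e^{C\log^2d}\int_G\|L\|_{U\circ g}\,\mu_t(g)\diff g$.
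\end{enumerate}
\end{prop}
\begin{proof}
(i): \Cref{lem:factor} and the Cauchy--Schwarz inequality give $\|L\|^2_{\sqrt{U_1U_2}}\lesssim L(B_{U_1})L(B_{U_2})$.
Taking $U_1=U_2$ proves the first claim.
The second follows because $L(B_{U_i})\lesssim\|L\|_{U_i}$ by (\ref{eq:bergman}).

(ii): Let $f$ belong to the orthonormal basis for $U$.
By (\ref{eq:bergman}) and \Cref{lem:factor} we have $f=\sum c_{ij}f_if_j'$, with the bases for $W$ and $\|z\|^{2k}$ and with $\sum|c_{ij}|\lesssim1$.
Hence
\[L(f^2)\lesssim\sum_{i,j}L(f_i^2f_j'^2)=L(B_W\,B_{\|z\|^{2k}}).\]
The form $B_{\|z\|^{2k}}$ is $G$-invariant, so on $S$ it is a constant $\lesssim1$.
Now sum over $f$ and use (i).

(iii): Put $U:=U_1+U_2$ and $\chi:=U_1/U$, and let $q\in\cF_{2d}$ with $|q|\leq U$.
The gradient bounds give $|\dbar\chi|\lesssim U_1U_2/U^2$.
Hence $|q\,\dbar\chi|^2\lesssim U_*:=U\sqrt{U_1U_2}$.
By \Cref{prop:hormander} there is a $u$ with $\dbar u=q\,\dbar\chi$ and $\int_\PP|u|^2/U_*\lesssim1$.
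Then
\[q_1:=\chi q-u\qquad\text{and}\qquad q_2:=(1-\chi)q+u\]
are holomorphic, and $q=q_1+q_2$.
Both $U_i^2$ and $U_*$ are at most $U^{3/2}U_i^{1/2}$.
So $\int_\PP|q_i|^2/(U^{3/2}U_i^{1/2})\lesssim1$, and \Cref{lem:basic} (ii) gives $|q_i|\lesssim U^{3/4}U_i^{1/4}$.
This bound persists when we take real parts of the coefficients.
Applying (i) twice we obtain
\[L(q)\lesssim\|L\|_U^{3/4}\big(\|L\|_{U_1}^{1/4}+\|L\|_{U_2}^{1/4}\big).\]
Maximizing over $q$ proves (iii).

(iv): Split $G$ into $\lesssim1$ Borel sets $G_j$ of positive measure and diameter at most $d^{-6}$, and choose $g_j\in G_j$.
For $g\in G_j$ the weights $U\circ g$ and $U\circ g_j$ agree up to a bounded factor.
So $T_tU\leq C\sum_j\big(\int_{G_j}\mu_t\big)\,U\circ g_j$.
Apply (iii) along a binary tree of depth $C\log d$.
Each level costs a factor $d^C$.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

\subsection{Smoothing with Spare Degrees}

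Every point of $\PP$ with $z\cdot z\neq0$ has a representative
\begin{equation}\label{eq:tube}
z=\cosh(r)\,x+i\sinh(r)\,v,\qquad x,v\in S,\quad x\perp v,\quad r\geq0 .
\end{equation}
For it $z\cdot z=1$ and $\|z\|=e^r$.
So $r=\frac12\log(\|z\|^2/|z\cdot z|)$ is a function on this part of $\PP$, and it is Lipschitz where $r\leq1$.

The positivity in the next lemma is known from the theory of Wright--Fisher diffusions, compare \cite{MMU20}.

\begin{lem}\label{lem:Phi}
We have $\frac12(h_t(x,y)+h_t(x,-y))=\Phi((x\cdot y)^2)$ for an entire function $\Phi(w)=\sum_mc_mw^m$ with all $c_m\geq0$.
For $z$ as in (\ref{eq:tube}) with $r\leq1/4$ and for $y\in S$,
\[\Phi(|z\cdot y|^2)\lesssim e^{Cr^2/t}\,\Phi((x\cdot y)^2)+e^{-c/t}.\]
\end{lem}
\begin{proof}
Expand the kernel in zonal harmonics.
As a polynomial in $w=(x\cdot y)^2$, the term of degree $2j$ is bounded by $e^{-4j^2t}C^j(1+|w|)^j$ on $\C$.
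So $\Phi$ is entire and $\Phi(4)\leq e^{C/t}$.
All terms are positive at $w=1$, so $\Phi(1)\geq1$.

From
\[\Delta_Sw^m=2m(2m-1)w^{m-1}-2m(2m+n-2)w^m\]
we see that $T_tw^m$ is a polynomial in $w$ with non-negative coefficients.
The probability densities $w^m/\int_Sw^m$ converge weakly to $\frac12(\delta_y+\delta_{-y})$.
By dominated convergence in the zonal expansion, their images under $T_t$ converge to $\Phi$ locally uniformly on $\C$.
Hence $c_m\geq0$.

It follows that $\log\Phi(w)$ is increasing and convex in $\log w$.
For $w\leq2$ its slope is at most $\log\Phi(4)/\log2\leq C/t$.
We have $|z\cdot y|^2\leq(x\cdot y)^2+\sinh^2r$.
If $(x\cdot y)^2\geq1/4$, the slope bound gives the claim.
Otherwise $\Phi(|z\cdot y|^2)\leq\Phi(1/2)\lesssim e^{-c/t}$ by \Cref{prop:heat} (i).
\end{proof}

\begin{lem}\label{lem:tube}
Let $W$ be a weight of degree $d-k$ and let $q\in\pos_{2d-2k}$ with $q\leq W$ on $S$.
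For $z$ as in (\ref{eq:tube}) with $r\leq1/4$,
\[\int_S\Phi(|z\cdot y|^2)\,q(y)\diff y\ \lesssim\ e^{Cr^2/t}\,T_tW(z).\]
\end{lem}
\begin{proof}
By \Cref{lem:basic} (i) we have $\int_Sq=\int_ST_tq\leq d^{Cd}\,T_tW(x)$.
Since $1/t\geq d^{5/4}$, \Cref{lem:Phi} shows that the left side is $\lesssim e^{Cr^2/t}T_tW(x)$.
It remains to compare $T_tW(x)$ with $T_tW(z)$.

Put $J:=vx^T-xv^T$, so that $z=e^{irJ}x$.
Fix $g\in G$.
By \Cref{prop:heat} (iii) there is a $b\in\R$ with
\[\mu_t(ge^{aJ})\geq\mu_t(g)\exp\big(ba-a^2/(4t)\big)\qquad\text{for all}\ a\in\R .\]
The function $\log W(ge^{\zeta J}x)+\mathrm{Re}(b\zeta-\zeta^2/(4t))$ is subharmonic in the strip $|\mathrm{Im}\,\zeta|\leq r$ and tends to $-\infty$ at both ends.
At $\zeta=a\pm ir$ we have $W(ge^{\zeta J}x)=W(ge^{aJ}z)$.
The maximum principle at $\zeta=0$ gives
\[W(gx)\,\mu_t(g)\leq e^{r^2/(4t)}\max_{g'\in G}W(g'z)\,\mu_t(g').\]
The logarithm of $W(g'z)\mu_t(g')$ has Lipschitz constant $\lesssim1$ in $g'$.
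So the maximum is $\lesssim$ the integral, which is $T_tW(z)$.
Now integrate over $g$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $W$ be a weight of degree $d-k$ and let $q\in\pos_{2d-2k}$ with $|q|\leq W$ on $\C^n\setminus\{0\}$.
Put $U:=\|z\|^{2k}\,T_tW$.
Then there is an $s\in\Sigma_{2d}$ with
\[|(z\cdot z)^k\,T_tq-s|\ \lesssim\ e^{-ck^2t}\,U\qquad\text{on}\ \C^n\setminus\{0\}.\]
\end{lem}
\begin{proof}
For $m\geq0$ and $y\in S$ consider
\[(z\cdot y)^m(z\cdot z)^{(d-m)/2}\qquad\text{or}\qquad z_i\,(z\cdot y)^m(z\cdot z)^{(d-m-1)/2},\quad i=1,\dots,n,\]
according as $d-m$ is even or odd.
These are holomorphic sections of $\cO(d)$ where $z\cdot z\neq0$.
Call this family $(F_\omega)$, and give its index set the measure $\lambda$ with density $c_mq(y)\diff y$.
Then
\begin{equation}\label{eq:rational}
\int F_\omega^2\diff\lambda=(z\cdot z)^k\,T_tq ,
\end{equation}
because both sides are holomorphic and homogeneous, and they agree on $S$.
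By \Cref{lem:tube} there is a constant $C_1\geq1$ such that for $r\leq1/4$,
\begin{equation}\label{eq:size}
\int|F_\omega|^2\diff\lambda\ \lesssim\ e^{C_1r^2/t-2kr}\,U .
\end{equation}

Put $r_0:=kt/(2C_1)\leq1/4$.
Let $\chi$ be the piecewise linear function of $r$ which is $1$ for $r\leq r_0/2$ and $0$ for $r\geq r_0$.
Then $|\dbar\chi|\lesssim1$.
The exponent in (\ref{eq:size}) is at most $0$ on the support of $\chi$, and at most $-kr_0/2$ on the support of $\dbar\chi$.
Let $u_\omega$ be the solution of $\dbar u_\omega=F_\omega\dbar\chi$ of minimal norm for $U$.
By \Cref{prop:hormander},
\begin{equation}\label{eq:corrections}
\int\!\!\int_\PP\frac{|\chi F_\omega|^2}U\diff\lambda\lesssim1\qquad\text{and}\qquad\int\!\!\int_\PP\frac{|u_\omega|^2}U\diff\lambda\lesssim e^{-kr_0/2}.
\end{equation}
The sections $f_\omega:=\chi F_\omega-u_\omega$ are forms of degree $d$ which depend measurably on $\omega$.
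They are real, since the minimal solution inherits the symmetry under conjugation.
Hence $s:=\int f_\omega^2\diff\lambda\in\Sigma_{2d}$.
By (\ref{eq:rational}),
\[(z\cdot z)^kT_tq-s=(1-\chi^2)(z\cdot z)^kT_tq+\int(2\chi F_\omega u_\omega-u_\omega^2)\diff\lambda .\]
The first term is at most $e^{-kr_0}U$ in modulus, because $|T_tq|\leq T_tW$ and $|z\cdot z|=e^{-2r}\|z\|^2$.
By (\ref{eq:corrections}) and the Cauchy--Schwarz inequality, the modulus of the second term divided by $U$ has integral $\lesssim e^{-kr_0/4}$.
\Cref{lem:basic} (ii) finishes the proof.
\end{proof}

The following proposition gives a uniform denominator whose degree does not depend on the minimum of the form.

\begin{prop}\label{prop:spare}
There is a constant $C_2$ such that $k^2t\geq C_2\log^2d$ implies
\[(x\cdot x)^k\;T_{2t}\pos_{2d-2k}\subseteq\Sigma_{2d}.\]
\end{prop}
\begin{proof}
Let $0\neq p\in\pos_{2d-2k}$ and let $W:=W_p$ be the weight of \Cref{lem:extremal}.
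By (\ref{eq:bergman}) there is a $\delta=d^{-C}$ such that $q:=T_tp-\delta B_W$ satisfies $0\leq q\leq T_tp$ on $S$.
Then $|q|\leq W$ by the definition of $W_p$.
Let $L$ be square positive on $\cF_{2d}$ and let $U$ be as in \Cref{lem:approx}.
That lemma gives
\[L(T_{2t}p)=\delta L(T_tB_W)+L(T_tq)\geq\delta L(T_tB_W)-d^Ce^{-ck^2t}\|L\|_U .\]
By \Cref{prop:calculus} (iv) and (ii),
\[\|L\|_U\leq e^{C\log^2d}\int_GL(B_W\circ g)\,\mu_t(g)\diff g=e^{C\log^2d}L(T_tB_W).\]
So $L(T_{2t}p)\geq0$ if $C_2$ is large enough.
\end{proof}

\subsection{Creating Spare Degrees}

\begin{lem}\label{lem:lower}
There is a constant $\gamma\in(0,1)$ such that the following holds with $k:=\lfloor\gamma td^2\rfloor$.
For $s\in\{t,2t\}$ there is a continuous function $\psi_s:G\to\R$ with $|\psi_s|\leq e^{-td^2}\mu_t$ such that the operator $\Psi_sf:=\int_G(f\circ g)\,\psi_s(g)\diff g$ satisfies
\[(T_s-\Psi_s)\,\cF_{2d}\subseteq\cF_{2d-2k}.\]
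\end{lem}
\begin{proof}
Let $\beta_0,\dots,\beta_{k-1}$ be the $k$ largest eigenvalues of $-\Delta_S$ on $\cF_{2d}$.
They lie in $[3d^2,5d^2]$.
Let
\[\pi(\beta)=\sum_{j<k}b_j\prod_{i<j}(\beta-\beta_i)\]
interpolate $e^{-(s-t/2)\beta}$ at these points.
The $b_j$ are divided differences, so $|b_j|\leq e^{-3td^2/2}(2t)^j/j!$.
Put $\psi_s:=\pi(-\partial_\zeta)\mu_\zeta|_{\zeta=t/2}$.
Then $\Psi_s=\pi(-\Delta_S)T_{t/2}$ agrees with $T_s$ on the top $k$ eigenspaces.
This proves the inclusion.

By \Cref{prop:heat} (ii) and Cauchy's estimate, $|\partial_\zeta^j\mu_\zeta|\leq C(8k/t)^j\mu_t$ at $\zeta=t/2$ for $j<k$.
Therefore
\[\frac{|\psi_s|}{\mu_t}\leq Ce^{-3td^2/2}\sum_{j<k}\frac{(10td^2+16k)^j}{j!}\leq Ce^{-3td^2/2}\Big(\frac{26e\,td^2}k\Big)^k .\]
For small $\gamma$ the last power is at most $e^{td^2/4}$.
Since $td^2\geq d^{2/3}$, the claim follows.
\end{proof}

\begin{prop}\label{prop:upper}
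We have $\tau(n,d)\leq Cd^{-4/3}(\log d)^{2/3}$ for large $d$.
\end{prop}
\begin{proof}
Define $t$ by $\gamma^2t^3d^4=2C_2\log^2d$, and let $k$ be as in \Cref{lem:lower}.
For large $d$ the standing assumptions on $t$ and $k$ hold, and $k^2t\geq C_2\log^2d$.
We show $\tau(n,d)\leq4t$.

Let $L_0$ be square positive on $\cF_{2d}$ and put $L:=L_0\circ T_{2t}$.
Then $L$ is square positive, and $L\geq0$ on $\pos_{2d-2k}$ by \Cref{prop:spare}.
Let $0\neq p\in\pos_{2d}$.
We have to prove $L(T_{2t}p)\geq0$.

Put $W:=W_p$ and $\eta:=e^{-td^2}$.
Choose $\delta=d^{-C}$ such that $B:=\delta B_W\leq\frac14T_tp$ on $S$.
By \Cref{lem:lower},
\[Q:=(T_{2t}-\Psi_{2t})p-(T_t-\Psi_t)B\ \in\ \cF_{2d-2k}.\]
On $S$ we have $|\Psi_{2t}p|\leq\eta T_tp\leq C\eta T_{2t}p$ by \Cref{prop:heat} (ii).
We also have $|(T_t-\Psi_t)B|\leq2T_tB\leq\frac12T_{2t}p$ on $S$.
So $Q\geq0$, and hence $L(Q)\geq0$.
The first of these estimates also gives $|\Psi_{2t}p|\leq\eta W$ on $\C^n\setminus\{0\}$.
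Thus
\begin{align*}
L(T_{2t}p)&=L(Q)+\int_GL(B\circ g)\,(\mu_t-\psi_t)(g)\diff g+L(\Psi_{2t}p)\\
&\geq\frac12\int_GL(B\circ g)\,\mu_t(g)\diff g-\eta\|L\|_W .
\end{align*}
If $g$ is within distance $d^{-6}$ of the identity, then $W\leq C\,W\circ g$, and so $\|L\|_W\lesssim L(B\circ g)$ by \Cref{prop:calculus} (i).
These $g$ have $\mu_t$-mass at least $d^{-C}$.
Therefore $L(T_{2t}p)\geq(d^{-C}-\eta)\|L\|_W\geq0$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The Motzkin polynomial
\[\mathsf M(a):=a_1^4a_2^2+a_1^2a_2^4-3a_1^2a_2^2+1\]
is non-negative and not a sum of squares \cite{Mot67}.
We place a strongly rescaled copy of it at a pole of the sphere.
Rescaling arguments of this kind are known, see e.g.\ \cite{Rez05}.
The additional step here is to use up all remaining degrees by a factor whose zeros are real and far from the pole.

\begin{lem}\label{lem:F}
There is a Lipschitz function $\phi$ on $[-1,1]$ with the following property.
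For every $m\geq2$ there is an even or odd polynomial $F$ of degree $m$, with all zeros in $[-\frac12,\frac12]$, such that $\log|F|\leq m\phi+C\log m$ on $[-1,1]$ and
\[\int_{-\pi}^{\pi}\big|\log|F(\cos\theta)|-m\phi(\cos\theta)\big|\diff\theta\leq C\log m .\]
\end{lem}
\begin{proof}
Let $\omega$ be the probability measure with density $\frac32(1-4s^2)$ on $[-\frac12,\frac12]$, and put $\phi(u):=\int\log|u-s|\diff\omega(s)$.
The density is Lipschitz on $\R$, hence so is $\phi$ on $[-1,1]$.
Split $[-\frac12,\frac12]$ into consecutive intervals $I_1,\dots,I_m$ of mass $1/m$ with midpoints $u_j$.
Put $F(u):=\prod_j(u-u_j)$.

Fix $u\in[-1,1]$.
Then $\log|u-u_j|$ is at most the $\omega$-mean of $\log|u-s|$ over $I_{j-1}$ if $u_j\leq u$, and over $I_{j+1}$ if $u_j>u$.
This comparison uses each interval at most once.
It omits at most two points, each contributing at most $\log2$.
It omits at most two intervals, each with mean at least $-C\log m$ since the density is bounded.
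This proves the pointwise bound.

The mean of $\log|\cos\theta-s|$ over $\theta$ is $-\log2$ for all $s\in[-1,1]$.
So $\log|F(\cos\theta)|-m\phi(\cos\theta)$ has mean zero, and the integral bound follows from the pointwise one.
\end{proof}

\begin{prop}\label{prop:lowerbound}
We have $\liminf_{d\to\infty}d^{4/3}\tau(n,d)>0$.
\end{prop}
\begin{proof}
Assume that $d^{4/3}\tau(n,d)\to0$ along a sequence.
Put $t:=\max\{\tau(n,d),d^{-3/2}\}$ and $k:=td^2\geq\sqrt d$.
Then $k\sqrt t\to0$ and $td\to0$.
Choose $\varepsilon=\varepsilon(d)$ with
\[\sqrt t/\varepsilon\to0\qquad\text{and}\qquad k\varepsilon\to0 .\]
Take $F$ from \Cref{lem:F} with $m=d-3$.
Put $w(x):=F(x_n)^2$ and
\[p(x):=w(x)\,\mathsf M(x_1/\varepsilon,x_2/\varepsilon).\]
This is an even polynomial of degree $2d$, so it defines an element of $\pos_{2d}$.

\emph{Step 1: Estimates for $T_tp$.}
Let $\theta=\theta(x)$ be the distance from $x\in S$ to the pole $e_n$, and let $\rho$ be the distance from $x$ to $y\in S$.
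On the cap $\theta\leq1$ the Hessian of $\log w$ is bounded by $Cd$, and the pole is a critical point.
So for $\theta(x)\leq\frac12$ and $\theta(y)\leq1$,
\begin{equation}\label{eq:ratio}
|\log w(y)-\log w(x)|\leq Cd\theta\rho+Cd\rho^2 .
\end{equation}
The upper bound for $\log w(y)-\log w(x)$ also holds if $\theta(y)>1$, since then $\rho\geq\frac12$ and $w(y)\leq e^{Cd}w(x)$.
For large $d$ the right side of (\ref{eq:ratio}) is at most $\rho^2/(10t)+Ck\theta^2$.
By \Cref{prop:heat} (i) and $\sqrt t\leq\varepsilon$ we get
\begin{equation}\label{eq:near}
T_tp(x)/w(x)\leq Ce^{Ck\theta^2}(1+\theta/\varepsilon)^6\qquad\text{for}\ \theta\leq\tfrac12 .
\end{equation}

For $a\in\R^2$ put $x_a:=\exp_{e_n}(\varepsilon a_1e_1+\varepsilon a_2e_2)$.
For $x=x_a$ and $\rho=O(\sqrt t)$ the right side of (\ref{eq:ratio}) tends to $0$, because $d\varepsilon\sqrt t=\varepsilon\sqrt k\to0$.
For such $y$ also $\mathsf M(y_1/\varepsilon,y_2/\varepsilon)\to\mathsf M(a)$.
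Larger $\rho$ are controlled by the same Gaussian bound as in (\ref{eq:near}).
Hence
\begin{equation}\label{eq:limit}
T_tp(x_a)/w(x_a)\to\mathsf M(a)\qquad\text{for every}\ a\in\R^2 .
\end{equation}

Finally, \Cref{lem:F} gives $p(y)\lesssim e^{2m\phi(x_n)+Cd\rho}$ for all $x,y\in S$.
So $\log T_tp(x)\leq2m\phi(x_n)+Ck$ on $S$.
By the integral bound in \Cref{lem:F}, on every great circle through the pole we have
\begin{equation}\label{eq:far}
\int_{-\pi}^{\pi}\log^+(T_tp/w)\diff\theta\leq Ck .
\end{equation}

\emph{Step 2: Estimates for the squares.}
Since $t\geq\tau(n,d)$, we have $T_tp=|f|^2$ on $S$ for a vector $f$ of forms in $\cF_d$.
Fix a unit vector $v\perp e_n$ and put
\[g(\zeta):=f(\cos\zeta\,e_n+\sin\zeta\,v)/F(\cos\zeta).\]
This function is holomorphic for $|\zeta|\leq\frac12$.
For $\mathrm{Im}\,\zeta>0$ let $P_\zeta$ be the harmonic measure of the unit disc at $e^{i\zeta}$.
The numerator of $g$ times $e^{id\zeta}$ is a polynomial in $e^{i\zeta}$, so the logarithm of its norm is at most its Poisson integral.
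The denominator times $e^{im\zeta}$ is a polynomial in $e^{i\zeta}$ with all zeros on the unit circle, so for it equality holds.
Hence
\[\log|g(\zeta)|\leq3\,\mathrm{Im}\,\zeta+\frac12\int\log^+(T_tp/w)\diff P_\zeta .\]
Let $|\zeta|\leq1/k$.
Then $P_\zeta$ has density at most $C/(k\theta^2)$ for $2/k\leq|\theta|\leq\pi$.
By (\ref{eq:far}), the range $|\theta|>\frac12$ contributes at most $C$.
For $|\theta|\leq\frac12$, (\ref{eq:near}) bounds the integrand by
\[6\log\frac1{k\varepsilon}+C+Ck\theta^2+6\log(1+k|\theta|).\]
The last three terms have bounded $P_\zeta$-integral.
Using also $g(\bar\zeta)=\overline{g(\zeta)}$, we obtain
\[|g(\zeta)|\leq C(k\varepsilon)^{-3}\qquad\text{for}\ |\zeta|\leq1/k .\]

\emph{Step 3: The contradiction.}
Fix $a\in\R^2\setminus\{0\}$ and take $v$ in the direction of $a$.
By Cauchy's estimate, $g(\varepsilon|a|)$ differs from its Taylor polynomial of degree $3$ by at most $C(k\varepsilon)^{-3}(k\varepsilon|a|)^4$, which tends to $0$.
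So the Taylor polynomial $g_3$ of degree $3$ at $0$ of the real analytic map $a\mapsto f(x_a)/F(\cos(\varepsilon|a|))$ satisfies $|g_3(a)|^2\to\mathsf M(a)$ for every $a$, by (\ref{eq:limit}).
Thus $\mathsf M$ is a limit of sums of squares of cubic polynomials.
Hence it is a sum of squares, a contradiction.
\end{proof}

\begin{thm}\label{thm:sphere}
For every $n\geq3$ there are constants $c,C>0$ such that
\[c\,d^{-4/3}\ \leq\ \tau(n,d)\ \leq\ C\,d^{-4/3}(\log d)^{2/3}\qquad\text{for all}\ d\geq3 .\]
\end{thm}
\begin{proof}
For large $d$ this follows from \Cref{prop:upper} and \Cref{prop:lowerbound}.
For the remaining $d\geq3$ the time $\tau(n,d)$ is finite, and it is positive by Hilbert's theorem.
\end{proof}

The dual statement concerns the truncated moment problem on the sphere.

\begin{cor}\label{cor:moments}
Let $n,d\geq3$.
If $t\geq Cd^{-4/3}(\log d)^{2/3}$, then $L\circ T_t$ has a representing measure on $S$ for every square positive functional $L$ on $\cF_{2d}$.
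If $0\leq t<cd^{-4/3}$, then this fails for some square positive $L$.
\end{cor}
\begin{proof}
Since $S$ is compact and $1\in\cF_{2d}$, the functionals with a representing measure form the dual cone of $\pos_{2d}$.
Now dualize the inclusion $T_t\pos_{2d}\subseteq\Sigma_{2d}$.
\end{proof}

\section{Summary}\label{sec:summary}

In \Cref{thm:plane} we answered problem (I) in two variables for all non-degenerate generators with constant coefficients.
By \Cref{rem:scaling} the number of variables cannot be increased, and the time must depend on the polynomial.
Our proof uses a limit of separating functionals, so it gives no bound for this time.
In more variables the leading form is an obstruction, and a full description remains to be found.

\begin{open}
Which $p\in\pos(\R^n)$, $n\geq3$, become sums of squares under $e^{t\Delta}$?
\end{open}

In \Cref{thm:sphere} we answered problem (II) for the spherical Laplacian up to a logarithmic factor.
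The exponent $4/3$ is the same for every $n\geq3$.
By \Cref{cor:moments} the same time turns all square positive functionals into moment functionals.
The logarithm comes from the losses in \Cref{sec:weights} and \Cref{lem:approx}, and we do not know whether it is necessary.

\begin{open}
Is $d^{4/3}\tau(n,d)$ bounded as $d\to\infty$ for fixed $n$?
\end{open}

\end{document}
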